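\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Envelopes and the minimum principle]{Regularity of envelopes via Kiselman's minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that quasi-psh envelopes in a K\"ahler class are $C^{1,1}$, without using the complex Monge-Amp\`ere equation. The argument also applies on the ample locus of any big class.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact K\"ahler manifold $(X^n,\omega)$ and a function $v\in C^\infty(X,\mathbb{R})$, and put $\theta=\omega+\ddbar v$. This note concerns the envelope
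\[
u_\theta(x)=\sup\{u(x)\ |\ u\in PSH(X,\theta),\ u\leq 0\}.
\]
Its upper semicontinuous regularization is a competitor in the supremum, so $u_\theta$ is itself $\theta$-psh. Berman \cite{Be1} showed that $u_\theta$ is $C^{1,1}$ when $[\omega]$ is rational, and conjectured that rationality is not needed. A bound for the Laplacian in general classes goes back to Berman-Demailly \cite{BD}, whose argument was later corrected by Di Nezza-Trapani \cite{DT}; see also \cite{Be2}. The conjecture was settled by Tosatti \cite{To} and independently by Chu-Zhou \cite{CZ}, and our purpose is to give a simpler proof of their result:

\begin{theorem}\label{main}
We have $u_\theta\in C^{1,1}(X)$, and its norm is bounded in terms of $(X,\omega)$ and $\|v\|_{C^2(X)}$.
\end{theorem}

One cannot replace $C^{1,1}$ by $C^2$, as the examples in \cite[Section 4]{CZ} show.

The proofs in \cite{To,CZ} solve the equations $(\theta+\ddbar u_\beta)^n=e^{\beta u_\beta}\omega^n$ by the Aubin-Yau theorem, use the convergence $u_\beta\to u_\theta$ of \cite{Be2} together with lower order estimates, and then bound the largest eigenvalue of $\nabla^2u_\beta$ by the maximum principle argument of Chu-Tosatti-Weinkove \cite{CTW}. We need none of these steps (and accordingly we prove nothing about $u_\beta$). Apart from Taylor's formula and basic properties of psh functions, the only tool is Kiselman's minimum principle \cite{Ki}.

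The idea is to maximize, in a coordinate chart, the average of a psh function over the pairs of points
\[
x+a+b,\quad x-a+b,\qquad |a|\leq t,\quad |b|\leq t^2.
\]
The result is psh in $(x,\log t)$ and controls second differences. Thanks to the parameter $b$, a change of chart only multiplies $t$ by a bounded factor. A Legendre transform in $\log t$ turns this factor into a small additive error, so the local functions can be glued and compared with $u_\theta$.

Several ingredients are borrowed. Taking a Kiselman-Legendre transform of slope $\delta^2$ and using it as a competitor for the envelope is the strategy of \cite{BD,DT}. There it is applied to an average defined through the exponential map, which requires curvature estimates and controls only the Laplacian. Gluing local regularizations by maxima is a standard device, used in this context by Demailly \cite{De1} and B\l ocki-Ko\l odziej \cite{BK}. Second differences were used to prove $C^{1,1}$ bounds by Bedford-Taylor \cite{BT} and in \cite{Be1}, with the help of automorphisms or holomorphic vector fields. The scaling of $a$ and $b$ is that of the penalization $|y-z|^4+|y+z-2x|^2$ in the semiconcavity estimates of Ishii-Lions \cite{IL}. Our contribution is the regularization above, which lets these ideas work together on an arbitrary compact K\"ahler manifold.

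Theorem \ref{main} is proved in section \ref{sectmain}. In section \ref{sectbig} we show that the same proof covers rooftop envelopes and big classes.

\section{$C^{1,1}$ regularity in K\"ahler classes}\label{sectmain}

We will use the minimum principle in the following form (\cite{Ki}, see also \cite[Chapter I, Theorem 7.5]{De2}): \emph{if $U\subset\mathbb{C}^n$ is a ball and $\Phi(x,\zeta)$ is psh on $U\times\{\zeta\in\mathbb{C}\ |\ \mathrm{Re}\,\zeta<c\}$ and independent of $\mathrm{Im}\,\zeta$, then $\inf_\zeta\Phi(\cdot,\zeta)$ is psh on $U$ or identically $-\infty$.}

Choose finitely many holomorphic charts, each containing the closed ball of radius $3$, with concentric coordinate balls $V_j\subset U_j\subset W_j$ of radii $1,2,3$, such that the $V_j$ cover $X$. Near $\overline{W_j}$ write $\theta=\ddbar\rho_j$, where $\rho_j$ is the sum of $v$ and a fixed local potential of $\omega$. Put $u=u_\theta$, and let $\vp_j=u+\rho_j$, which is psh on $W_j$. The function $\psi=\min_Xv-v$ satisfies
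\[
\theta+\ddbar\psi=\omega,\qquad \psi\leq u\leq 0,
\]
so $u$ is bounded. All constants below depend only on $(X,\omega)$, the charts and $\|v\|_{C^2}$.

We will show that there are $K,r>0$ such that, in the $j$-th chart,
\begin{equation}\label{goal}
\vp_j(x+h)+\vp_j(x-h)-2\vp_j(x)\leq K|h|^2\qquad\text{for }x\in U_j,\ |h|<r.
\end{equation}
This implies Theorem \ref{main}. Indeed, the standard mollifications $\vp_{j,\ve}$ are psh and satisfy \eqref{goal} on $V_j$, so their real Hessians obey
\[
K|h|^2\geq D^2\vp_{j,\ve}(h,h)\geq-D^2\vp_{j,\ve}(\sqrt{-1}h,\sqrt{-1}h)\geq-K|h|^2.
\]
They are uniformly bounded and decrease to $\vp_j$ as $\ve\downarrow 0$. Hence $\vp_j$ is $C^{1,1}$ on $V_j$, with $|D^2\vp_j|\leq K$.

\medskip

To prove \eqref{goal}, fix $0<\delta_0<1/2$ so small that, whenever $x\in U_j\cap U_k$, the ball of radius $2\delta_0$ around $x$ in the $j$-th chart lies in $W_j\cap W_k$. For $x\in U_j$ and $0<t<\delta_0$ define, using the $j$-th chart,
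\[
S_j(x,t)=\{(x+a+b,\ x-a+b)\ |\ a,b\in\mathbb{C}^n,\ |a|\leq t,\ |b|\leq t^2\}\subset X\times X.
\]
If $F$ is $C^{1,1}$ on the ball of radius $2t$ around $x$, then Taylor's formula at $x$, in which the terms linear in $a$ cancel, gives
\begin{equation}\label{taylor}
\left|\frac{F(y)+F(z)}{2}-F(x)\right|\leq C\|F\|_{C^{1,1}}\,t^2\qquad\text{for }(y,z)\in S_j(x,t).
\end{equation}
Apply this to the transition map $F$ from the $j$-th chart to the $k$-th, at a point $x\in U_j\cap U_k$. We have $F(y)=F(x)+a'+b'$ and $F(z)=F(x)-a'+b'$, where
\[
a'=\frac{F(y)-F(z)}{2},\qquad b'=\frac{F(y)+F(z)}{2}-F(x).
\]
Thus $|a'|\leq Lt$ and $|b'|\leq Lt^2$ for a constant $L\geq 1$, and replacing $t$ by $t/L$ we find
\begin{equation}\label{charts}
S_j(x,t/L)\subset S_k(x,t).
\end{equation}

Now set
\[
m_j(x,t)=\sup_{(y,z)\in S_j(x,t)}\frac{\vp_j(y)+\vp_j(z)}{2}-\rho_j(x).
\]
This is nondecreasing in $t$, and taking $a=b=0$ shows that $m_j(x,t)\geq u(x)$. By \eqref{taylor} with $F=\rho_j$,
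\begin{equation}\label{approx}
\left|m_j(x,t)-\sup_{(y,z)\in S_j(x,t)}\frac{u(y)+u(z)}{2}\right|\leq Ct^2,
\end{equation}
and together with \eqref{charts} this yields
\begin{equation}\label{compare}
m_j(x,t/L)\leq m_k(x,t)+Ct^2\qquad\text{for }x\in U_j\cap U_k.
\end{equation}
Furthermore, for $\mathrm{Re}\,\zeta<\log\delta_0$ we have
\[
m_j(x,e^{\mathrm{Re}\,\zeta})+\rho_j(x)=\sup_{|a|,|b|\leq 1}\frac{\vp_j(x+e^\zeta a+e^{2\zeta}b)+\vp_j(x-e^\zeta a+e^{2\zeta}b)}{2}.
\]
The expression under the supremum is psh in $(x,\zeta)$ and jointly upper semicontinuous in $(x,\zeta,a,b)$. Since $(a,b)$ ranges over a compact set, the supremum is upper semicontinuous, and therefore psh in $(x,\zeta)$. It remains psh after adding $\delta^2(\log\delta-\mathrm{Re}\,\zeta)$. So for each $0<\delta<\delta_0$ the minimum principle shows that
\begin{equation}\label{legendre}
w_j(x)=\inf_{0<t<\delta}\left(m_j(x,t)+\delta^2\log\frac{\delta}{t}\right)\geq u(x)
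\end{equation}
is $\theta$-psh on $U_j$.

\medskip

Next we glue the functions $w_j$. For $x\in U_j\cap U_k$ and $0<t<\delta$, \eqref{compare} gives
\[
w_j(x)\leq m_j(x,t/L)+\delta^2\log\frac{L\delta}{t}\leq m_k(x,t)+\delta^2\log\frac{\delta}{t}+A\delta^2,
\]
where $A=C+\log L$. Taking the infimum over $t$, we get
\begin{equation}\label{overlap}
w_j\leq w_k+A\delta^2\qquad\text{on }U_j\cap U_k.
\end{equation}
Fix cutoff functions $\chi_j\in C_c^\infty(U_j)$ with $0\leq\chi_j\leq 1$ and $\chi_j=1$ on $V_j$, and a constant $B>0$ with $A\ddbar\chi_j\geq-B\omega$ for all $j$. Define
\[
w(x)=\max\{w_j(x)+A\delta^2\chi_j(x)\ |\ j\text{ such that }x\in U_j\}.
\]
Suppose $x_0\in\partial U_j$, and choose $k$ with $x_0\in V_k$. Near $x_0$ we have $\chi_j=0$ and $\chi_k=1$, so by \eqref{overlap} the $j$-th term can be omitted from the maximum there. Consequently, near any point $w$ is the maximum of finitely many $(\theta+B\delta^2\omega)$-psh functions defined on a full neighborhood of that point. Using \eqref{overlap} once more, we obtain
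\begin{equation}\label{glued}
w\in PSH(X,\theta+B\delta^2\omega),\qquad w_j\leq w\leq w_j+2A\delta^2\quad\text{on }U_j.
\end{equation}

\medskip

The construction of $w$ used only that $u$ is $\theta$-psh, and we now bring in the definition of the envelope. Since $u\leq 0$, \eqref{approx} gives $m_j(x,t)\leq Ct^2$. Letting $t\to\delta$ in \eqref{legendre} we get $w_j\leq C\delta^2$, and hence $w\leq C_1\delta^2$ by \eqref{glued}. The function
\begin{equation}\label{competitor}
\frac{w-C_1\delta^2+B\delta^2\psi}{1+B\delta^2}
\end{equation}
is then nonpositive, and it is $\theta$-psh by \eqref{glued} and $\theta+\ddbar\psi=\omega$. It is therefore at most $u$. As $(1+B\delta^2)u\leq u$, we conclude that
\begin{equation}\label{key}
w_j\leq w\leq u+(C_1-B\psi)\delta^2\qquad\text{on }U_j.
\end{equation}

Fix a constant $R>C_1+B\sup|\psi|$ and a point $x\in U_j$. By \eqref{legendre} and \eqref{key} there is $t\in(0,\delta)$ with
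\[
\big(m_j(x,t)-u(x)\big)+\delta^2\log\frac{\delta}{t}\leq R\delta^2.
\]
Both summands are nonnegative, so each is at most $R\delta^2$. The bound on the second says that $t\geq e^{-R}\delta$. The bound on the first, and the monotonicity of $m_j$, then give
\[
m_j(x,e^{-R}\delta)-u(x)\leq R\delta^2.
\]
Given $h$ with $0<|h|<e^{-R}\delta_0$, we take $\delta=e^R|h|$. Since $(x+h,x-h)\in S_j(x,|h|)$, we arrive at
\[
\frac{\vp_j(x+h)+\vp_j(x-h)}{2}-\vp_j(x)\leq m_j(x,|h|)-u(x)\leq Re^{2R}|h|^2.
\]
This is \eqref{goal} with $K=2Re^{2R}$ and $r=e^{-R}\delta_0$, and Theorem \ref{main} follows. \qed

\section{Rooftop envelopes and big classes}\label{sectbig}

Let now $\theta$ be any smooth closed real $(1,1)$-form on $(X,\omega)$ whose class is big. This means that there are $\psi\in PSH(X,\theta)$ and $\ve>0$ with $\theta+\ddbar\psi\geq\ve\omega$. The ample locus of $[\theta]$ is the open set of points near which some such $\psi$ is smooth; it is all of $X$ if $[\theta]$ is K\"ahler. For $v_1,\dots,v_\ell\in C^{1,1}(X)$, consider the rooftop envelope
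\[
P_\theta(v_1,\dots,v_\ell)(x)=\sup\{u(x)\ |\ u\in PSH(X,\theta),\ u\leq\min_i v_i\}.
\]
When $\theta=\omega$, these were studied by Darvas-Rubinstein \cite{DR} and shown to be $C^{1,1}$ in \cite[Theorem 3.1]{To}. For a smooth obstacle, $C^{1,1}$ regularity on the ample locus was proved in \cite{Be1} for the class of a big line bundle, and in \cite{CTW2} for nef and big classes. For a general big class the best result we know of is the local Laplacian bound of \cite{DT}.

\begin{theorem}\label{main2}
The function $P_\theta(v_1,\dots,v_\ell)$ is locally $C^{1,1}$ on the ample locus of $[\theta]$. In particular, $P_\omega(v_1,\dots,v_\ell)\in C^{1,1}(X)$.
\end{theorem}

\begin{proof}
Write $f=\min_iv_i$ and $u=P_\theta(v_1,\dots,v_\ell)$. Since $f$ is continuous, $u$ is $\theta$-psh. Given $x_0$ in the ample locus, choose $\psi$ as above which is smooth near $x_0$. After rescaling $\omega$, and subtracting constants from the $v_i$ and from $\psi$, we may assume that
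\[
\theta+\ddbar\psi\geq\omega,\qquad\psi\leq u\leq f\leq 0.
\]
Take smooth local potentials $\rho_j$ of $\theta$, and define $\vp_j,m_j,w_j$ and $w$ as in section \ref{sectmain}. The construction did not use that $u$ is bounded below, so \eqref{approx}--\eqref{glued} still hold, with constants now depending on $\theta$.

For $x\in U_j$, pick $i$ with $v_i(x)=f(x)$. By \eqref{taylor}, every $(y,z)\in S_j(x,t)$ satisfies
\[
\frac{u(y)+u(z)}{2}\leq\frac{v_i(y)+v_i(z)}{2}\leq f(x)+Ct^2,
\]
with $C$ depending on $\max_i\|v_i\|_{C^{1,1}}$. Then \eqref{approx}, \eqref{legendre} and \eqref{glued} give $w\leq f+C_1\delta^2$. The function \eqref{competitor} is thus $\theta$-psh and at most $f$, hence at most $u$, and \eqref{key} follows as before.

Finally, choose $j$ and a ball $\Omega\subset U_j$ around $x_0$ on which $\psi$, and therefore $u$, is bounded. The deduction of \eqref{goal} from \eqref{key} was pointwise in $x$, so with $R>C_1+B\sup_\Omega|\psi|$ it gives \eqref{goal} for all $x\in\Omega$. Mollifying as in section \ref{sectmain}, we see that $u$ is $C^{1,1}$ near $x_0$.
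\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford, B.A. Taylor, {\em The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. {\bf 37} (1976), 1--44.

\bibitem{Be1} R.J. Berman, {\em Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. {\bf 131} (2009), 1485--1524.

\bibitem{Be2} R.J. Berman, {\em From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. {\bf 291} (2019), 365--394.

\bibitem{BD} R.J. Berman, J.-P. Demailly, {\em Regularity of plurisubharmonic upper envelopes in big cohomology classes}, in {\em Perspectives in analysis, geometry, and topology}, Progr. Math. {\bf 296}, Birkh\"auser, 2012, 39--66.

\bibitem{BK} Z. B\l ocki, S. Ko\l odziej, {\em On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. {\bf 135} (2007), 2089--2093.

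\bibitem{CTW} J. Chu, V. Tosatti, B. Weinkove, {\em On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE {\bf 3} (2017), Paper No. 15.

\bibitem{CTW2} J. Chu, V. Tosatti, B. Weinkove, {\em $C^{1,1}$ regularity for degenerate complex Monge-Amp\`ere equations and geodesic rays}, Comm. Partial Differential Equations {\bf 43} (2018), 292--312.

\bibitem{CZ} J. Chu, B. Zhou, {\em Optimal regularity of plurisubharmonic envelopes on compact Hermitian manifolds}, Sci. China Math. {\bf 62} (2019), 371--380.

\bibitem{DR} T. Darvas, Y.A. Rubinstein, {\em Kiselman's principle, the Dirichlet problem for the Monge-Amp\`ere equation, and rooftop obstacle problems}, J. Math. Soc. Japan {\bf 68} (2016), 773--796.

\bibitem{De1} J.-P. Demailly, {\em Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361--409.

\bibitem{De2} J.-P. Demailly, {\em Complex analytic and differential geometry}, online book, 2012.

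\bibitem{DT} E. Di Nezza, S. Trapani, {\em The regularity of envelopes}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 57} (2024), no. 5; arXiv:2110.14314.

\bibitem{IL} H. Ishii, P.-L. Lions, {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations {\bf 83} (1990), 26--78.

\bibitem{Ki} C.O. Kiselman, {\em The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. {\bf 49} (1978), 137--148.

\bibitem{To} V. Tosatti, {\em Regularity of envelopes in K\"ahler classes}, Math. Res. Lett. {\bf 25} (2018), 281--289.

\end{thebibliography}

\end{document}
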